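# Hölder and Lipschitz type estimates for functions of noncommuting self-adjoint operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the inequality
$$\|f(A_1,B_1)-f(A_2,B_2)\|_{S_{p/\alpha}}\le C\,(\|A_1-A_2\|_{S_p}+\|B_1-B_2\|_{S_p})^\alpha,\qquad 0<\alpha\le1,$$
for pairs of noncommuting self-adjoint operators. For $1\le p\le\infty$, it holds on the Besov class $B^{\alpha+2/r}_{r,1}(\mathbb R^2)$ if and only if $\alpha/p+2/r\ge1/2$. The case $\alpha=1$, $r=\infty$ is due to Aleksandrov, Nazarov and Peller. For $\alpha<1$, it holds on the whole Hölder class of order $\alpha$ if and only if $1<p\le2\alpha$. We also find the exact range of $r$ for Lipschitz type estimates when $p<1$, and for operator norm estimates for $d$-tuples.

**Résumé.** Pour $1\le p\le\infty$, l'inégalité ci-dessus est vraie sur l'espace de Besov $B^{\alpha+2/r}_{r,1}(\mathbb R^2)$ si et seulement si $\alpha/p+2/r\ge1/2$. Pour $\alpha<1$, elle est vraie sur l'espace de Hölder d'ordre $\alpha$ si et seulement si $1<p\le2\alpha$. Nous traitons aussi les estimations lipschitziennes pour $p<1$ et pour les $d$-uplets.

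## 1. Introduction

Farforovskaya [F] found Lipschitz functions that are not operator Lipschitz, and Peller [Pe1] proved that all functions in $B^1_{\infty,1}(\mathbb R)$ are operator Lipschitz. Hölder functions behave better. By [AP1] and [AP2], if $f$ is in the Hölder class $\Lambda_\alpha(\mathbb R)$, $0<\alpha<1$, then $\|f(A)-f(B)\|_{p/\alpha}\le C\|A-B\|_p^\alpha$ for $1<p\le\infty$. Here and below $\|\cdot\|_p$ is the (quasi)norm of the Schatten–von Neumann class $S_p$, and $\|\cdot\|_\infty$ is the operator norm. These results extend to commuting tuples [APPS], [NP]. Lipschitz type estimates in one variable for $p<1$ are due to McDonald and Sukochev [MS].

For noncommuting pairs, Aleksandrov, Nazarov and Peller [ANP1] proved that $B^1_{\infty,1}(\mathbb R^2)$ gives a Lipschitz type estimate in $S_1$. They also showed that this fails in the operator norm, as does the Hölder type estimate for Hölder functions. In [ANP2] they extended the positive result to $1\le p\le2$, disproved it for $p>2$, and gave a sufficient condition of tensor product type for the operator norm. Further counterexamples appear in [AP3] and, for triples, in [Pe3]. Versions for unbounded operators and for commutators, again with $1\le p\le2$, appear in [AP4] and [Pe4].

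We ask for which function spaces $X$ the inequality
$$\|f(A_1,B_1)-f(A_2,B_2)\|_{p/\alpha}\le C\|f\|_X\big(\|A_1-A_2\|_p+\|B_1-B_2\|_p\big)^\alpha\tag{1}$$
holds for all $f\in X$ and all bounded self-adjoint $A_1,A_2,B_1,B_2$, with $C$ depending only on the exponents. We prove the following.

**(a)** Let $1\le p\le\infty$, $0<\alpha\le1$, $0<r\le\infty$. Then (1) holds with $X=B^{\alpha+2/r}_{r,1}(\mathbb R^2)$ if and only if $\alpha/p+2/r\ge1/2$.

**(b)** Let $0<p\le\infty$, $0<\alpha<1$. Then (1) holds with $X=\Lambda_\alpha(\mathbb R^2)$ if and only if $1<p\le2\alpha$.

**(c)** Let $0<p<1$, $\alpha=1$, $0<r\le\infty$. Then (1) holds with $X=B^{1+2/r}_{r,p}(\mathbb R^2)$ if and only if $1/r\ge1/p-1$.

The estimates of [ANP1] and [ANP2] are the case $\alpha=1$, $r=\infty$ of (a). For trace class perturbations, (a) allows any smoothness down to $B^{1/2}_{\infty,1}$. For the operator norm, it gives a Lipschitz type estimate on $B^{3/2}_{4,1}$. The main new tool is Theorem 2.2.

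Let us define the objects involved. Write $\mathcal E_\sigma(\mathbb R^d)$ for the bounded continuous functions with Fourier transform supported in $[-\sigma,\sigma]^d$. Let $f_n$, $n\in\mathbb Z$, be the smooth Littlewood–Paley pieces of $f$, with spectrum in $\{2^{n-1}\le|\xi|\le2^{n+1}\}$. Let $0<\alpha\le1$ and $0<r,t\le\infty$, with $t\le1$ if $\alpha=1$. The homogeneous class $B^{\alpha+d/r}_{r,t}(\mathbb R^d)$ consists of the functions $f=f(0)+\sum_n(f_n-f_n(0))$ for which
$$\|f\|_{B^{\alpha+d/r}_{r,t}}=\big\|\{2^{n(\alpha+d/r)}\|f_n\|_{L^r}\}_n\big\|_{\ell^t}<\infty .$$
For $\alpha<1$ we have $B^\alpha_{\infty,\infty}=\Lambda_\alpha$. See [T] for these spaces and for the inequalities of Bernstein, Nikolskii and Plancherel–Pólya.

Fix a Schwartz function $\varphi$ whose Fourier transform is nonnegative, equals $1$ near $[-1,1]$, and is supported in $[-2,2]$. For $c\in\ell^\infty(\mathbb Z^2)$ put
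$$F_c(x,y)=\sum_{j,k}c_{jk}\varphi(x-j)\varphi(y-k).$$
Then $F_c\in\mathcal E_2(\mathbb R^2)$ and $\|F_c\|_{L^\infty}\le C\|c\|_{\ell^\infty}$. By the sampling theorem and the Plancherel–Pólya inequality, every $f\in\mathcal E_1(\mathbb R^2)$ satisfies
$$f=F_c,\qquad c_{jk}=f(j,k),\qquad \|c\|_{\ell^r}\le C\|f\|_{L^r}\quad(0<r\le\infty).\tag{2}$$

Littlewood's inequality [L] states that $\|b\|_{\ell^{4/3}}\le C\sup\{|\sum b_{jk}u_jv_k|:|u_j|,|v_k|\le1\}$ for finite matrices $b$. By duality, a finitely supported $c$ is a sum of tensors $u^\nu\otimes v^\nu$ with $\sum\|u^\nu\|_{\ell^\infty}\|v^\nu\|_{\ell^\infty}\le C\|c\|_{\ell^4}$. The same follows for all $c\in\ell^4$ by summing a series of finitely supported matrices. Hence
$$F_c(x,y)=\sum_\nu g_\nu(x)h_\nu(y),\qquad g_\nu,h_\nu\in\mathcal E_2(\mathbb R),\qquad\sum_\nu\|g_\nu\|_{L^\infty}\|h_\nu\|_{L^\infty}\le C\|c\|_{\ell^4}.\tag{3}$$

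Let $V_M=C[-M,M]\hat\otimes C[-M,M]$, $M\ge1$. For $f=\sum g_\nu\otimes h_\nu\in V_M$ and $\|A\|,\|B\|\le M$, we put, as in [ANP1],
$$f(A,B)=\iint f(x,y)\,dE_A(x)\,dE_B(y)=\sum_\nu g_\nu(A)h_\nu(B).$$

This definition covers all our positive results. Indeed, let $\kappa=\max(0,1/2-2/r)$. Apply (3) and Hölder's inequality to the part of $c$ in $[-2M,2M]^2$, and estimate the rest term by term, using the decay of $\varphi$. This gives $\|F_c\|_{V_M}\le CM^\kappa\|c\|_{\ell^r}$. After rescaling,
$$\|f_n\|_{V_M}\le C_M2^{n(\kappa+2/r)}\|f_n\|_{L^r},\qquad n\ge0 .$$
For $n<0$, the $V_M$ norm of $f_n-f_n(0)$ is controlled by its $C^2$ norm on $[-2M,2M]^2$, hence by $C_M2^{n(1+2/r)}\|f_n\|_{L^r}$. Thus functions in $B^{\alpha+2/r}_{r,t}$ belong to every $V_M$ if $\kappa<\alpha$, or if $\kappa=\alpha$ and $t\le1$.

It suffices to prove (1) for matrices. Indeed, if finite rank projections $P$ increase to $I$, then $f(PAP,PBP)\to f(A,B)$ strongly. Compression does not increase singular values, and singular values are lower semicontinuous under strong limits. Moreover, $f(A,B)^*=\tilde f(B,A)$ with $\tilde f(y,x)=\overline{f(x,y)}$, so we need only perturb the first operator.

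In §§2–5, therefore, the Hilbert space $\mathcal H$ is finite-dimensional and $B$ is fixed. We choose an orthonormal basis with $Be_k=y_ke_k$ and write
$$f^k=f(\cdot,y_k),\qquad \Delta_f=\Delta_f(A_1,A_2)=f(A_1,B)-f(A_2,B).$$
Note that $f(A,B)e_k=f^k(A)e_k$, and that $\Delta_f=\sum_n\Delta_{f_n}$ for $f$ in the above Besov classes.

## 2. Estimates in the Hilbert–Schmidt norm under trace class perturbations

We first put the factorization of divided differences from [ANP1] in a form that suits us. Let $PW_\sigma$ be the space of functions in $L^2(\mathbb R)$ with spectrum in $[-\sigma,\sigma]$. Its reproducing kernels $K_\lambda$ are real, and $\|K_\lambda\|^2=\sigma/\pi$.

For $g\in\mathcal E_\sigma(\mathbb R)$ let $\mathfrak Dg(\lambda,\mu)=\frac{g(\lambda)-g(\mu)}{\lambda-\mu}$, with the value $g'(\lambda)$ on the diagonal. The integral operator $\Gamma_g$ with this kernel is $\pi$ times the commutator of $g$ with the Hilbert transform. Since $\mathfrak Dg$ lies in $PW_\sigma$ in each variable, $\Gamma_gK_\mu=\mathfrak Dg(\cdot,\mu)$. Thus $\Gamma_g$ acts on $PW_\sigma$, and
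$$\mathfrak Dg(\lambda,\mu)=(\Gamma_gK_\mu,K_\lambda),\qquad\|\Gamma_g\|\le2\pi\|g\|_{L^\infty}.\tag{4}$$
Recall that a function of the form $(a_\mu,b_\lambda)$ is a Schur multiplier of every $S_q$, $1\le q\le\infty$, of norm at most $\sup\|a_\mu\|\sup\|b_\lambda\|$.

For self-adjoint $A$ with eigenprojections $E_A(\lambda)$ and for $\xi\in\mathcal H$, define $L^\sigma_{A,\xi}:PW_\sigma\to\mathcal H$ by
$$L^\sigma_{A,\xi}h=h(A)\xi=\sum_\lambda(h,K_\lambda)E_A(\lambda)\xi .$$
The vectors $E_A(\lambda)\xi$ are orthogonal, so
$$\|L^\sigma_{A,\xi}\|_2=\sqrt{\sigma/\pi}\,\|\xi\|.\tag{5}$$

For $f\in\mathcal E_\sigma(\mathbb R^2)$ consider the triple operator integral
$$J_f(R)=\sum_{\lambda,\mu,y}\mathfrak D[f(\cdot,y)](\lambda,\mu)\,E_{A_1}(\lambda)\,R\,E_{A_2}(\mu)E_B(y).$$
Then $\Delta_f=J_f(A_1-A_2)$. If $R=(\cdot,\zeta)\xi$, put $h_k=\Gamma_{f^k}(L^\sigma_{A_2,\zeta})^*e_k\in PW_\sigma$. By (4) and (5),
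$$J_f(R)e_k=h_k(A_1)\xi,\qquad\Big(\sum_k\|h_k\|_{L^2}^2\Big)^{1/2}\le2\sqrt{\pi\sigma}\,\|f\|_{L^\infty}\|\zeta\|.\tag{6}$$

The first theorem is known from [ANP1] and [ANP2]. We include its short proof.

**Theorem 2.1.** *If $f\in\mathcal E_\sigma(\mathbb R^2)$ and $q\in\{1,2\}$, then $\|J_f(R)\|_q\le2\sigma\|f\|_{L^\infty}\|R\|_q$.*

*Proof.* For $q=1$ we may take $R=(\cdot,\zeta)\xi$. Then $J_f(R)$ is the product of the Hilbert–Schmidt operators $L^\sigma_{A_1,\xi}$ and $e_k\mapsto h_k$, and we apply (5) and (6).

For $q=2$, we have $E_{A_1}(\lambda)J_f(R)=E_{A_1}(\lambda)R\,\Phi_\lambda(A_2,B)$, where $\Phi_\lambda(\mu,y)=(K_\mu,\Gamma_{f(\cdot,y)}^*K_\lambda)$. The Schur multiplier bound gives $\|\Phi_\lambda(A_2,B)\|\le2\sigma\|f\|_{L^\infty}$. Now sum the squared Hilbert–Schmidt norms over $\lambda$. ∎

The operator norm of $v(A,B)$ cannot be bounded in terms of $\|v\|_{L^\infty}$, even for $v\in\mathcal E_1$. Nevertheless, such a bound does hold when $v(A,B)$ is paired with an increment. Write $\langle Y,Z\rangle=\operatorname{trace}Z^*Y$.

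**Theorem 2.2.** *Let $u\in\mathcal E_\tau(\mathbb R^2)$ and $v\in\mathcal E_\sigma(\mathbb R^2)$. For all self-adjoint $A_1,A_2,A_3$,*
$$|\langle\Delta_u(A_1,A_2),v(A_3,B)\rangle|\le2\sqrt{\tau(\sigma+\tau)}\,\big(1+2\tau\|A_1-A_3\|\big)\|u\|_{L^\infty}\|v\|_{L^\infty}\|A_1-A_2\|_1 .$$

*Proof.* By the Schmidt expansion of $A_1-A_2$, it suffices to estimate $\langle J_u(R),v(A_3,B)\rangle$ for $R=(\cdot,\zeta)\xi$ with unit vectors $\xi,\zeta$. Let $\delta=\|A_1-A_3\|$.

We first pass from $A_1$ to $A_3$. The function $\eta(t)=e^{-itA_3}e^{itA_1}\xi$ satisfies $\|\eta(t)\|=1$ and $\|\eta'(t)\|\le\delta$. Extend it from $[-\tau,\tau]$ by reflection to a $4\tau$-periodic Lipschitz function, with Fourier series $\sum_me^{ia_mt}\eta_m$, where $a_m=\pi m/(2\tau)$. Then
$$\|\eta_0\|\le1,\qquad\sum_m a_m^2\|\eta_m\|^2\le\delta^2,\qquad\sum_{m\ne0}a_m^{-2}=4\tau^2/3 .$$
Hence $\sum_m\|\eta_m\|\le1+2\tau\delta$. Each $h\in PW_\tau$ has the form $h(x)=\int_{-\tau}^\tau\omega(t)e^{itx}dt$, and so
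$$h(A_1)\xi=\int_{-\tau}^\tau\omega(t)e^{itA_3}\eta(t)\,dt=\sum_mh(A_3+a_mI)\eta_m .$$

Take $h_k\in PW_\tau$ from (6), applied to $u$, and put $h_{k,m}=\overline{v^k}\,h_k(\cdot+a_m)$. Then $h_{k,m}\in PW_{\sigma+\tau}$ and $\|h_{k,m}\|_{L^2}\le\|v\|_{L^\infty}\|h_k\|_{L^2}$. We obtain
$$\langle J_u(R),v(A_3,B)\rangle=\sum_k\big(\overline{v^k}(A_3)h_k(A_1)\xi,e_k\big)=\sum_m\sum_k\big(h_{k,m},(L^{\sigma+\tau}_{A_3,\eta_m})^*e_k\big).$$
By the Cauchy–Schwarz inequality in $k$, together with (5) and (6), the modulus of this sum is at most
$$\|v\|_{L^\infty}\cdot2\sqrt{\pi\tau}\,\|u\|_{L^\infty}\cdot\sqrt{(\sigma+\tau)/\pi}\,\sum_m\|\eta_m\|.\qquad∎$$

**Theorem 2.3.** *If $f\in\mathcal E_\sigma(\mathbb R^2)$, then $\|\Delta_f\|_2^2\le4\sqrt2\,\sigma\|f\|_{L^\infty}^2\|A_1-A_2\|_1$.*

*Proof.* We have
$$\|\Delta_f\|_2^2=\langle\Delta_f(A_1,A_2),f(A_1,B)\rangle+\langle\Delta_f(A_2,A_1),f(A_2,B)\rangle.$$
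Apply Theorem 2.2 to each term, with the third operator equal to the first. ∎

## 3. Lipschitz and Hölder type estimates for Besov classes

**Theorem 3.1.** *Let $1\le q\le\infty$, $0<r\le\infty$ and $1/q+2/r\ge1/2$. If $f\in\mathcal E_\sigma(\mathbb R^2)\cap L^r$ and $T=A_1-A_2$, then*
$$\|\Delta_f\|_q\le C\sigma^{2/r}\|f\|_{L^r}\min\big\{\sigma\|T\|_q,\ (\sigma\|T\|_1)^{1/q}\big\}.$$
*For $q=\infty$ the second entry of the minimum is $1$.*

*Proof.* Rescale so that $\sigma=1$, and write $f=F_c$ as in (2). The matrix $\Delta_f$ depends on finitely many values of $f$. By truncating $c$, we therefore reduce the theorem to the inequalities
$$\|J_{F_c}(R)\|_q\le C\|c\|_{\ell^r}\|R\|_q,\qquad\|\Delta_{F_c}\|_q\le C\|c\|_{\ell^r}\|T\|_1^{1/q}\tag{7}$$
for finitely supported $c$ and arbitrary $R$.

For $(q,r)=(1,\infty)$ and $(2,\infty)$, they follow from Theorems 2.1 and 2.3.

Let $(q,r)=(\infty,4)$. For $g,h\in\mathcal E_2(\mathbb R)$, formula (4) gives $\|J_{g\otimes h}(R)\|\le4\|g\|_{L^\infty}\|h\|_{L^\infty}\|R\|$. Clearly also $\|\Delta_{g\otimes h}\|\le2\|g\|_{L^\infty}\|h\|_{L^\infty}$. So (7) follows from (3). (For this use of tensor decompositions, compare [ANP2, §11].)

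Now fix $A_1,A_2,B$, and apply complex interpolation to the bilinear map $(c,R)\mapsto J_{F_c}(R)$ and to the linear map $c\mapsto\Delta_{F_c}$. This gives (7) for $1\le q\le2$, $r=\infty$, and for $2\le q\le\infty$, $1/q+2/r=1/2$. Decreasing $r$ only increases $\|c\|_{\ell^r}$. ∎

We can now prove the positive part of (a).

**Theorem 3.2.** *Let $1\le p\le\infty$, $0<\alpha\le1$ and $\alpha/p+2/r\ge1/2$. Then (1) holds with $X=B^{\alpha+2/r}_{r,1}(\mathbb R^2)$.*

*Proof.* Put $q=p/\alpha$ and $T=A_1-A_2$. We claim that
$$\|\Delta_f\|_q\le C\sigma^{\alpha+2/r}\|f\|_{L^r}\|T\|_p^\alpha,\qquad f\in\mathcal E_\sigma(\mathbb R^2).\tag{8}$$
For $p=\infty$ this follows from Theorem 3.1, since $\min(x,1)\le x^\alpha$.

For $p<\infty$ write $T=T'+T''$, where $T'$ is the spectral part of $T$ with eigenvalues of modulus greater than $1/\sigma$. As $1\le p\le q$,
$$\sigma\|T'\|_1\le(\sigma\|T\|_p)^p,\qquad(\sigma\|T''\|_q)^q\le(\sigma\|T\|_p)^p .$$
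Use the second bound of Theorem 3.1 for $\Delta_f(A_1,A_2+T'')$ and the first for $\Delta_f(A_2+T'',A_2)$. This proves (8).

Finally, apply (8) to $f_n$ with $\sigma=2^{n+1}$ and sum over $n$. ∎

**Remark.** Let $p\ge2$ and $s=3/2-1/p$. A compactly supported function in $B^s_{\infty,1}$ belongs to $B^s_{r,1}$ for all $r\ge1$. Using a smooth cutoff, we see that local membership in $B^{s}_{\infty,1}$ gives a Lipschitz type estimate in $S_p$ for self-adjoint contractions. For $f\in\mathcal E_N(\mathbb R^2)$, $N\ge1$, the constant is at most $CN^{3/2-1/p}\|f\|_{L^\infty}$. Thus the lower bound of this order in [AP3, §4] is sharp.

## 4. Hölder type estimates for Hölder functions

To replace the third Besov index by $\infty$, we decompose the perturbation as well as the function. Balancing low frequencies against high ones is the method of [AP1] and [AP2].

**Theorem 4.1.** *Let $0<\alpha<1$ and $1<p\le\infty$. Suppose that $\alpha/p+2/r>1/2$, or that $p=\infty$ and $r=4$. Then (1) holds with $X=B^{\alpha+2/r}_{r,\infty}(\mathbb R^2)$.*

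*Proof.* Let $\|f\|_X=1$ and $T=A_1-A_2$. If $p=\infty$, Theorem 3.1 gives
$$\|\Delta_f\|\le C\sum_n2^{-n\alpha}\min(2^n\|T\|,1)\le C\|T\|^\alpha.$$

Let $p<\infty$ and $q=p/\alpha$. Choose $1/\alpha<q_0<q<q_1<\infty$ with $1/q_1+2/r\ge1/2$. If $A-A'$ has rank at most $m$ and norm at most $\delta$, then for $i=0,1$ Theorem 3.1 gives
$$\|\Delta_f(A,A')\|_{q_i}\le Cm^{1/q_i}\sum_n2^{-n\alpha}\min\{2^n\delta,(2^n\delta)^{1/q_i}\}\le Cm^{1/q_i}\delta^\alpha,\tag{9}$$
because $1/q_i<\alpha<1$.

Denote singular values by $s_1\ge s_2\ge\cdots$. Write $T=\sum_{l\ge0}T_l$, where $T_l$ carries the eigenvalues numbered $2^l\le j<2^{l+1}$ in order of decreasing modulus. Put $b_l=2^{l/q}s_{2^l}(T)^\alpha$, so that $\sum b_l^q\le2\|T\|_p^p$. Adding the $T_l$ to $A_2$ one at a time and using (9), we get
$$\Delta_f=\sum_l Y_l,\qquad\|Y_l\|_{q_i}\le C2^{l(1/q_i-1/q)}b_l .$$
Since $s_{2j-1}(Y+Z)\le s_j(Y)+s_j(Z)$, for $k\ge0$ we have
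$$s_{2^{k+1}-1}(\Delta_f)\le2^{-k/q_0}\sum_{l\le k}\|Y_l\|_{q_0}+2^{-k/q_1}\sum_{l>k}\|Y_l\|_{q_1}\le C2^{-k/q}\sum_l2^{-\varepsilon|k-l|}b_l,$$
where $\varepsilon=\min_i|1/q_i-1/q|$. By Young's inequality,
$$\|\Delta_f\|_q^q\le\sum_{k\ge0}2^{k+1}s_{2^{k+1}-1}(\Delta_f)^q\le C\sum_lb_l^q\le C\|T\|_p^p.\qquad∎$$

For $r=\infty$ this gives the estimate in (b) when $1<p<2\alpha$. At $p=2\alpha$ no exponent $q_1$ is available. Instead we use Theorem 2.2 to show that increments at different scales are almost orthogonal.

**Theorem 4.2.** *Let $1/2<\alpha<1$ and $f\in\Lambda_\alpha(\mathbb R^2)$. Then*
$$\|f(A_1,B_1)-f(A_2,B_2)\|_2\le C\|f\|_{\Lambda_\alpha}\big(\|A_1-A_2\|_{2\alpha}+\|B_1-B_2\|_{2\alpha}\big)^\alpha .$$

*Proof.* Normalize so that $\|f_n\|_{L^\infty}\le2^{-n\alpha}$, and put $\varepsilon=\min(1-\alpha,\alpha-1/2)$. For $l\in\mathbb Z$, let $T_l$ now be the spectral part of $T=A_1-A_2$ with eigenvalues of modulus in $(2^{-l-1},2^{-l}]$. Put
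$$m_l=\operatorname{rank}T_l,\qquad\beta_l=2^{-l\alpha}\sqrt{m_l},\qquad\beta^2=\sum_l\beta_l^2\le4\|T\|_{2\alpha}^{2\alpha}.$$
Let $A^{(l)}=A_2+\sum_{j\ge l}T_j$. Then $\|A^{(l)}-A^{(l')}\|\le2^{-l}$ for $l'\ge l$, and
$$\Delta_f=\sum_{\nu\in\mathbb Z}\sum_lY_{l,\nu},\qquad Y_{l,\nu}=\Delta_{f_{l+\nu}}(A^{(l)},A^{(l+1)}).$$
Only finitely many $l$ contribute. Theorem 3.1 with $q=2$, $r=\infty$ gives
$$\|Y_{l,\nu}\|_2\le C2^{-(l+\nu)\alpha}\sqrt{m_l}\,\min(2^\nu,2^{\nu/2})\le C2^{-\varepsilon|\nu|}\beta_l.\tag{10}$$

Next let $j\ge0$. Apply Theorem 2.2 to the pair $A^{(l)},A^{(l+1)}$ with
$$u=f_{l+\nu},\qquad v=f_{l+j+\nu},\qquad\tau=2^{l+\nu+1},\qquad\sigma=2^j\tau,$$
taking first $A^{(l+j)}$ and then $A^{(l+j+1)}$ as the third operator. Since $\|T_l\|_1\le m_l2^{-l}$,
$$\begin{aligned}|\langle Y_{l,\nu},Y_{l+j,\nu}\rangle|&\le C\,2^{j/2}2^{l+\nu}(1+2^\nu)\,2^{-\alpha(2l+2\nu+j)}\,m_l2^{-l}\\&=C\,2^{-j(\alpha-1/2)}2^{\nu(1-2\alpha)}(1+2^\nu)\beta_l^2\ \le\ C\,2^{|\nu|-\varepsilon j}\beta_l^2 .\end{aligned}\tag{11}$$

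Use (10) and $\sum_l\beta_l\beta_{l+j}\le\beta^2$ for $j\le3|\nu|/\varepsilon$, and use (11) for larger $j$. We obtain
$$\Big\|\sum_lY_{l,\nu}\Big\|_2^2\le2\sum_{j\ge0}\sum_l|\langle Y_{l,\nu},Y_{l+j,\nu}\rangle|\le C(1+|\nu|)2^{-2\varepsilon|\nu|}\beta^2 .$$
Taking square roots and summing over $\nu$ gives $\|\Delta_f\|_2\le C\beta\le C\|T\|_{2\alpha}^\alpha$. ∎

**Remark.** At $p=1$ a weak type estimate survives. Let $1/2<\alpha<1$ and $\delta=\|A_1-A_2\|_1$. Estimate $\Delta_{f_n}$ by Theorem 2.1 in $S_1$ when $2^n\le j/\delta$, and by Theorem 2.3 otherwise. This gives
$$s_{2j-1}(\Delta_f)\le C\|f\|_{\Lambda_\alpha}\Big(\frac\delta j\sum_{2^n\le j/\delta}2^{n(1-\alpha)}+\sqrt{\frac\delta j}\sum_{2^n>j/\delta}2^{n(1/2-\alpha)}\Big)\le C\|f\|_{\Lambda_\alpha}\Big(\frac\delta j\Big)^\alpha .$$

## 5. Lipschitz type estimates in $S_p$ for $p<1$

In this section $0<p<1$ and $r_0=p/(1-p)$. This exponent was found in one variable in [MS], by wavelet methods. Our argument uses sampling of the divided difference, as in [ANP1]. Recall that $\|\cdot\|_p^p$ is subadditive.

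**Theorem 5.1.** *If $0<r\le r_0$ and $f\in\mathcal E_\sigma(\mathbb R^2)\cap L^r$, then $\|J_f(R)\|_p\le C\sigma^{1+2/r}\|f\|_{L^r}\|R\|_p$.*

*Proof.* We may assume that $\sigma=1$ and, by subadditivity, that $R=(\cdot,\zeta)\xi$ with unit vectors $\xi,\zeta$. Define $U:\ell^2(\mathbb Z)\to\mathcal H$ and $W:\mathcal H\to\ell^2(\mathbb Z)$ by
$$Ua=\sum_ia_i\varphi(A_1-iI)\xi,\qquad(We)_j=(\varphi(A_2-jI)e,\zeta),\qquad i,j\in\mathbb Z.$$
Since $\sum_j|\varphi(x-j)|^2$ is bounded, $\|U\|_2,\|W\|_2\le C$.

Let $H$ be the matrix with entries $1/(i-j)$ off the diagonal and $0$ on it, so that $\|H\|=\pi$. Let $D[g]$ be the diagonal matrix with entries $g(j)$. For $g\in\mathcal E_1(\mathbb R)$, the function $\mathfrak Dg(\lambda,\mu)=\int_0^1g'(t\lambda+(1-t)\mu)\,dt$ is in $\mathcal E_1(\mathbb R^2)$. Its matrix of samples is $D[g]H+D[g']-HD[g]$. By (2),
$$J_f(R)e_k=U\big(D[f^k]H+D[(f^k)']-HD[f^k]\big)We_k .$$

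Put $w(j)=\sup_y(|f(j,y)|+|\partial_xf(j,y)|)$. With $c$ as in (2),
$$w(j)\le C\sum_i\big(|\varphi(j-i)|+|\varphi'(j-i)|\big)\sup_k|c_{ik}|.$$
Convolution with a rapidly decreasing sequence is bounded on $\ell^{r_0}$. Hence $\|w\|_{\ell^{r_0}}\le C\|c\|_{\ell^{r_0}}\le C\|f\|_{L^r}$.

Write $D[f^k]=D[w]Z_k$ and $D[(f^k)']=D[w]Z_k'$ with contractions $Z_k,Z'_k$. Define $R_1e_k=(Z_kH+Z_k')We_k$ and $R_2e_k=Z_kWe_k$. Then $\|R_1\|_2,\|R_2\|_2\le C$, and
$$J_f(R)=UD[w]R_1-UHD[w]R_2 .$$
Hölder's inequality for Schatten classes, with $1/p=1/2+1/r_0+1/2$, completes the proof. ∎

Applying this to each $f_n$ and using $\|\Delta_f\|_p^p\le\sum_n\|\Delta_{f_n}\|_p^p$, we get the positive part of (c).

**Theorem 5.2.** *If $0<p<1$ and $1/r\ge1/p-1$, then (1) holds with $\alpha=1$ and $X=B^{1+2/r}_{r,p}(\mathbb R^2)$.*

## 6. When the estimates fail

The next theorem completes the proofs of (a), (b) and (c).

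**Theorem 6.1.** *Let $0<p\le\infty$, and suppose that (1) holds with $X=B^{\alpha+2/r}_{r,t}(\mathbb R^2)$. Then*
$$\frac\alpha p+\frac2r\ge\frac12\qquad\text{and}\qquad\frac1r\ge\frac\alpha p-\alpha .$$
*If $X=\Lambda_\alpha(\mathbb R^2)$, $0<\alpha<1$, then moreover $p>1$.*

The proof consists of three constructions. Put
$$\psi(x)=e^{4\pi ix}\,\frac{\varphi(x)}{\varphi(0)}\,\frac{\sin\pi x}{\pi x},\qquad G_c(x,y)=\sum_{j,k}c_{jk}\psi(x-j)\psi(y-k),$$
where $c$ is finitely supported. Then $G_c(j,k)=c_{jk}$. The spectrum of $G_c$ lies in a fixed compact set that misses the origin. So only a fixed finite set of Littlewood–Paley pieces can be nonzero, and each of them is a combination of lattice translates of a fixed Schwartz function with coefficients $c_{jk}$. Therefore $\|G_c\|_X\le C\|c\|_{\ell^r}$.

**Construction 1.** This is the example of [ANP1] and [ANP2, §8], with the $L^r$ norm taken into account. Choose orthonormal bases $\{u_j\}$ and $\{v_k\}$ of $\mathbb C^N$ with $(v_k,u_j)=N^{-1/2}e^{2\pi ijk/N}$. Let $P_j,Q_k$ be the corresponding rank one projections, and put
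$$A_1=\sum_{j=1}^N2jP_j,\qquad A_2=A_1+I,\qquad B=\sum_{k=1}^NkQ_k .$$
Let $c_{2j,k}=e^{-2\pi ijk/N}$ for $1\le j,k\le N$, and let all other entries vanish. Then
$$G_c(A_2,B)=0,\qquad G_c(A_1,B)=N^{-1/2}\Big(\cdot,\sum_kv_k\Big)\sum_ju_j .$$
The last operator has rank one and norm $\sqrt N$. Thus (1) gives $N^{1/2}\le CN^{2/r+\alpha/p}$ for all $N$, which proves the first inequality.

**Construction 2.** Keep $A_1$ and take $B=0$. Since the zeros and poles interlace,
$$\prod_{j=1}^N\frac{z-2j-1}{z-2j}=1-\sum_{j=1}^N\frac{\rho_j}{z-2j},\qquad\rho_j>0,\quad\sum_j\rho_j=N .$$
Let $\xi=\sum\sqrt{\rho_j}\,u_j$ and $A_2=A_1+(\cdot,\xi)\xi$. The right-hand side equals $\det(z-A_2)/\det(z-A_1)$, so $A_2$ has eigenvalues $2j+1$. Also $\|A_1-A_2\|_p=N$.

Let $c_{2j,0}=1$ for $1\le j\le N$, and let all other entries vanish. Then $G_c(A_1,0)=I$ and $G_c(A_2,0)=0$. Thus $N^{\alpha/p}\le CN^{1/r+\alpha}$, which proves the second inequality.

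**Construction 3.** The obstruction for $p\le1$ is present in one variable, and we follow the Hankel operator method of [AP2]. On $L^2(\mathbb T)$ let $A_1$ be multiplication by $\cos\theta$. Let $\mathbb P_\pm$ be the Riesz projections, $S=\mathbb P_+-\mathbb P_-$, and $A_2=SA_1S$. If $\phi(\theta)=g(\cos\theta)$ and $M_\phi$ is multiplication by $\phi$, then
$$g(A_1)-g(A_2)=2(\mathbb P_+M_\phi\mathbb P_-+\mathbb P_-M_\phi\mathbb P_+).$$
In particular, $A_1-A_2$ has rank two.

Take $\phi(\theta)=\chi(\theta)\sum_{n\ge0}2^{-n\alpha}\cos2^n\theta$, where $\chi\ge0$ is a nonzero smooth even periodic function vanishing near $0$ and $\pi$. Then $\phi=g\circ\cos$ with $g\in\Lambda_\alpha(\mathbb R)$, and $2^{n\alpha}\hat\phi(-2^n)\to\hat\chi(0)/2>0$. Hence $\mathbb P_-\phi\notin B^\alpha_{1/\alpha,1/\alpha}(\mathbb T)$.

By Peller's theorem [Pe2, Ch. 6], $\mathbb P_-M_\phi\mathbb P_+\in S_q$, $0<q<\infty$, if and only if $\mathbb P_-\phi\in B^{1/q}_{q,q}(\mathbb T)$. So $g(A_1)-g(A_2)\notin S_{1/\alpha}$, and (1) fails for $f(x,y)=g(x)$ whenever $p\le1$. ∎

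**Remark.** We do not claim that the third Besov index in (a) is always the largest possible. In particular, we have not decided whether Theorem 4.1 extends to $\alpha/p+2/r=1/2$ with $4<r<\infty$.

The operator norm result has a counterpart for any number of operators. For $f$ locally in the $d$-fold projective tensor product, $f(A_1,\dots,A_d)$ is defined as in §1, with the factors in this order. Recall that $B^1_{\infty,1}(\mathbb R^3)$ gives no Lipschitz type estimate in any $S_p$, $p\ge1$ [Pe3].

**Theorem 6.2.** *Let $d\ge2$ and $0<r\le\infty$. The inequality*
$$\|f(A_1,\dots,A_d)-f(A_1',\dots,A_d')\|\le C\|f\|_{B^{1+d/r}_{r,1}(\mathbb R^d)}\sum_{m=1}^d\|A_m-A_m'\|$$
*holds for all $f$ in this class and all bounded self-adjoint operators if and only if $r\le2d/(d-1)$. In that case it also holds in every $S_p$, $p\ge1$.*

*Proof.* The Bohnenblust–Hille inequality [BH] bounds the $\ell^{2d/(d+1)}$ norm of the coefficients of a $d$-linear form on $\ell^\infty_N$ by $C_d$ times the norm of the form. Let $r\le2d/(d-1)$ and $f\in\mathcal E_1(\mathbb R^d)\cap L^r$. The arguments for (2) and (3) then give
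$$f=\sum_\nu g_{\nu,1}\otimes\dots\otimes g_{\nu,d},\qquad g_{\nu,m}\in\mathcal E_2(\mathbb R),\qquad\sum_\nu\prod_m\|g_{\nu,m}\|_{L^\infty}\le C\|f\|_{L^r}.$$
As in §1, this defines the calculus on $B^{1+d/r}_{r,1}$ and reduces the problem to matrices. By (4), $\|g(A)-g(A')\|_p\le4\|g\|_{L^\infty}\|A-A'\|_p$ for $g\in\mathcal E_2(\mathbb R)$ and $1\le p\le\infty$. Changing one factor at a time, rescaling, and summing over the Littlewood–Paley pieces proves sufficiency.

For necessity, use the projections of Construction 1. Let the first operator be $\sum2jP_j$, and let the others be alternately $\sum jQ_j$ and $\sum jP_j$. Each product $P_{j_1}Q_{j_2}P_{j_3}\cdots$ of $d$ projections equals
$$\omega_{j_1\dots j_d}N^{-(d-1)/2}(\cdot,z_{j_d})u_{j_1},\qquad|\omega_{j_1\dots j_d}|=1,$$
where $z_j=v_j$ for even $d$ and $z_j=u_j$ for odd $d$. Take the $d$-variable function $G_c$ with $c_{2j_1,j_2,\dots,j_d}=\overline{\omega_{j_1\dots j_d}}$ and all other entries zero. Its value at this tuple has norm $N^{d-2}\cdot N^{-(d-1)/2}\cdot N=N^{(d-1)/2}$. This value becomes $0$ when $I$ is added to the first operator. Hence $N^{(d-1)/2}\le CN^{d/r}$ for all $N$. ∎
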